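# Polymer fluids in a Koiter shell without centre-of-mass diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit and Mensah constructed weak solutions for a dilute polymer fluid interacting with a nonlinear Koiter shell. They assumed positive centre-of-mass diffusion $\varepsilon$ and a square-integrable initial polymer density. We prove existence for every $\varepsilon\ge0$ and for data of finite entropy. We also prove that weak solutions converge strongly, along subsequences, to a weak solution of the non-diffusive system as $\varepsilon\to0$. The results cover finitely extensible bead-spring chains of any length, with the full non-corotational drag. In a rigid container they remove the $\log^2$ hypothesis from Masmoudi's existence theorem and settle the zero-diffusion limit that he left open.

## 1. Introduction

### 1.1 The model

We use the model of [BM].

**The shell.** Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. Its boundary is parametrised by a positively oriented smooth diffeomorphism $\mathbf p:\omega=\mathbb R^2/\mathbb Z^2\to\partial\Omega$, with outer unit normal $\mathbf n$. Fix $L>0$ such that $\Lambda(y,s)=\mathbf p(y)+s\mathbf n(y)$ is a diffeomorphism from $\omega\times(-L,L)$ onto $S_L=\{\operatorname{dist}(\cdot,\partial\Omega)<L\}$. Put $j=\det D\Lambda>0$ and, for continuous $\eta$ with $|\eta|<L$,
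$$\Omega_\eta=(\Omega\setminus S_L)\cup\{\Lambda(y,s):-L<s<\eta(y)\}.$$
We abbreviate $j(y,\eta(y))$ to $j(\eta)$. The nonlinear Koiter energy is
$$\mathcal K(\eta)=\int_\omega \tfrac{\epsilon_0}{2}\,\mathbb C\mathbb G:\mathbb G+\tfrac{\epsilon_0^3}{6}\,\mathbb C\mathbb R^\sharp:\mathbb R^\sharp ,$$
where the elasticity tensor $\mathbb C$ is smooth and positive definite. The changes of metric and curvature in [BM, §1.2] have the form
$$\mathbb G=\nabla\eta\otimes\nabla\eta+P_0(y,\eta),\qquad \mathbb R^\sharp=\frac{j(y,\eta)}{j(y,0)}\nabla^2\eta+P_2(y,\eta,\nabla\eta).\tag{1.1}$$
Here $P_0,P_2$ are polynomials with smooth coefficients, and $P_2$ is at most quadratic in $\nabla\eta$. In particular, $\mathcal K$ is $C^1$ on $H^2(\omega)$.

**The polymer.** A chain of $K\ge1$ springs has configuration $q=(q_1,\dots,q_K)$ in a bounded open convex set $B\subset\mathbb R^{3K}$. We assume:

> **(M)** The Maxwellian $M$ is a positive, locally Lipschitz probability density on $B$, and $-\log M$ is the sum of a convex function and a bounded function.

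This covers FENE springs, $M=c\prod_i(1-|q_i|^2/b_i)^{b_i/2}$, for all $b_i>0$. It also covers every unbounded spring potential that is convex near maximal extension, and the Barrett–Süli class $M\simeq\prod_i\operatorname{dist}(q_i,\partial B_i)^{\gamma_i}$.

Write $dm=M\,dq$ and $\langle h\rangle=\int_Bh\,dm$. The polymer density is $Mf$. Let $\mathsf A=\frac1{4\lambda}(A_{ij})\otimes \mathrm{Id}_3$, where $(A_{ij})$ is the symmetric positive definite Rouse matrix. For $G\in\mathbb R^{3\times3}$ put $Gq=(Gq_1,\dots,Gq_K)$, and define
$$J(f,G)=fGq-\mathsf A\nabla_qf,\qquad \tau(f)=\sum_i\langle\nabla_{q_i}f\otimes q_i\rangle ,$$
$$H(f)=\langle f\log f\rangle,\qquad I(f)=4\langle\mathsf A\nabla_q\sqrt f\cdot\nabla_q\sqrt f\rangle,\qquad I_x(f)=4\langle|\nabla_x\sqrt f|^2\rangle .$$
Thus $G:\tau(f)=\langle Gq\cdot\nabla_qf\rangle$. The stress in [BM] is $k\tau(f)$ plus an isotropic tensor, which we absorb into the pressure.

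With $\mu,k>0$, the equations in $\Omega(t)=\Omega_{\eta(t)}$ are
$$\partial_tu+u\cdot\nabla u+\nabla p=\mu\Delta u+k\operatorname{div}\tau(f)+\mathbf f_e,\qquad\operatorname{div}u=0,$$
$$\partial_tf+u\cdot\nabla_xf+M^{-1}\operatorname{div}_q\big(MJ(f,\nabla u)\big)=\varepsilon\Delta_xf,$$
with no-flux conditions for $f$. On the shell $u=\partial_t\eta\,\mathbf n$, and $\partial_t^2\eta+\mathcal K'(\eta)$ equals $g_e$ plus the normal fluid force.

**Data.** We assume throughout that

- $\eta_0\in H^2(\omega)$, $\|\eta_0\|_\infty<L$ and $\eta_1\in L^2(\omega)$;
- $u_0\in L^2(\Omega_{\eta_0})$ is solenoidal, with the same normal trace as $\eta_1\mathbf n$;
- $f_0\ge0$, $\langle f_0\rangle\le R$ for a constant $R$, and $\int_{\Omega_{\eta_0}}H(f_0)<\infty$;
- $\mathbf f_e\in L^2_{\rm loc}([0,\infty)\times\mathbb R^3)$ and $g_e\in L^2_{\rm loc}([0,\infty)\times\omega)$.

We extend $u_0$ and $f_0$ by zero.

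**Weak solutions.** Put $Q=\{(t,x):0<t<T,\ x\in\Omega(t)\}$ and $Q^+=Q\cup(\{0\}\times\Omega(0))$. A *motion* on $[0,T]$ is a pair $(u,\eta)$ with
$$\eta\in L^\infty_t H^2\cap W^{1,\infty}_tL^2,\quad \|\eta\|_\infty<L,\quad u\in L^\infty_tL^2(\Omega(t)),\quad\nabla u\in L^2(Q),$$
such that $\operatorname{div}u=0$ and $u$ has trace $\partial_t\eta\,\mathbf n$.

A *test pair* consists of $w\in L^\infty_tH^1(\mathbb R^3)\cap H^1_tL^2(\mathbb R^3)$ and $\phi\in L^\infty_tH^2(\omega)\cap H^1_tL^2(\omega)$, both vanishing near $t=T$, such that $w$ is solenoidal in $Q$ and has trace $\phi\mathbf n$. For a stress $\sigma\in L^2(Q)$ set
$$\mathcal F_\sigma(w,\phi)=\int_{\Omega(t)}\!\big[u\cdot\partial_tw+(u\otimes u-\mu\nabla u-\sigma):\nabla w+\mathbf f_e\cdot w\big]+\int_\omega(\partial_t\eta\,\partial_t\phi+g_e\phi)-\mathcal K'(\eta)\phi .$$

**Definition.** A *weak solution* on $[0,T]$ is a motion with $\eta(0)=\eta_0$, together with $f\ge0$ on $Q\times B$ satisfying $\langle f\rangle\le R$ and $I(f)+\varepsilon I_x(f)\in L^1(Q)$, such that the following hold. Terms containing $\varepsilon$ are omitted when $\varepsilon=0$.

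1. With $\sigma=k\tau(f)$, every test pair satisfies
$$\int_0^T\mathcal F_\sigma(w,\phi)\,dt+\int_{\Omega(0)}u_0\cdot w(0)+\int_\omega\eta_1\phi(0)=0.\tag{1.2}$$
2. Every $\varphi\in C_c^1([0,T)\times\mathbb R^3\times\overline B)$ satisfies
$$\int_Q\big\langle f(\partial_t+u\cdot\nabla_x)\varphi-\varepsilon\nabla_xf\cdot\nabla_x\varphi+J(f,\nabla u)\cdot\nabla_q\varphi\big\rangle+\int_{\Omega(0)}\langle f_0\varphi(0)\rangle=0.\tag{1.3}$$
3. Let $\mathcal E=\int_{\Omega(t)}\big(\frac12|u|^2+kH(f)\big)+\frac12\int_\omega|\partial_t\eta|^2+\mathcal K(\eta)$, and let $\mathcal E_0$ be its value at the data. For a.e. $t$,
$$\mathcal E(t)+\int_0^t\!\!\int_{\Omega(s)}\big(\mu|\nabla u|^2+kI(f)+k\varepsilon I_x(f)\big)\le\mathcal E_0+\int_0^t\Big(\int_{\Omega(s)}\mathbf f_e\cdot u+\int_\omega g_e\partial_t\eta\Big).\tag{1.4}$$

### 1.2 Previous results

Breit and Mensah [BM] proved existence up to $\|\eta\|_\infty=L$ when $\varepsilon>0$, $\langle f_0\rangle$ is bounded and $f_0\in L^2(dx\,dm)$. They built on the Newtonian theory of Lengeler–Růžička [LR] and Muha–Schwarzacher [MS]. Later work treats strong solutions [BM2] and Oldroyd-type closures [Me1]. The vanishing-diffusion results known with a moving boundary concern strong solutions of two-dimensional corotational Oldroyd models with a viscoelastic shell; see [Me2] and its references.

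In a fixed domain, Barrett and Süli [BS] treat chains with $\varepsilon>0$ and finite entropy. For $\varepsilon=0$ the best result is Masmoudi's [Ma]. It treats FENE dumbbells ($K=1$) and, in a bounded domain, assumes in addition
$$\int_\Omega\big\langle f_0\log^2(f_0/\langle f_0\rangle)\big\rangle^{1/2}dx<\infty.\tag{1.5}$$
Masmoudi asked whether (1.5) can be removed, and whether diffusive solutions converge to non-diffusive ones. Dębiec and Süli [DS] record the second question as open. Peng [P] recently proved strong compactness for a non-diffusive FENE system with internal states, assuming that the viscous dissipation has no defect.

### 1.3 New results

Assume (M) and the above conditions on the data.

**Theorem 1 (existence).** For every $\varepsilon\ge0$ there are $T_*\in(0,\infty]$ and a triple $(u,\eta,f)$ that is a weak solution on $[0,T]$ for all $T<T_*$. If $T_*<\infty$, then $\lim_{t\uparrow T_*}\|\eta(t)\|_\infty=L$.

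**Theorem 2 (vanishing diffusion).** Let $\varepsilon_n\to0$. Let $(u_n,\eta_n,f_n)$ be any weak solutions on $[0,T]$ with diffusion $\varepsilon_n\ge 0$ and the given data, and suppose $\sup_n\|\eta_n\|_\infty<L$. Then a subsequence converges to a weak solution $(u,\eta,f)$ with $\varepsilon=0$. After extending each quantity by zero,

- $\eta_n\to\eta$ uniformly, and $u_n\to u$, $\partial_t\eta_n\to\partial_t\eta$ in $L^2$;
- $f_n\to f$ in $L^p((0,T)\times\mathbb R^3;L^1(m))$ for all $1\le p<\infty$;
- $\nabla u_n\to\nabla u$ and $\tau(f_n)\to\tau(f)$ in $L^p$ for all $1\le p<2$.

By §3.1, the condition on $\eta_n$ holds automatically for some $T>0$ independent of $\varepsilon_n$.

**Theorem 3 (rigid container).** Both theorems hold, with $T_*=\infty$, in any fixed bounded smooth domain of $\mathbb R^3$ with the no-slip condition. In particular, (1.5) is unnecessary and $K$ is arbitrary.

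For $\varepsilon>0$, [BM] does not need the convexity condition in (M). That is the only additional hypothesis we make.

**Method.** For $\varepsilon=0$ the estimates give no compactness in $x$, so the product $f\nabla u$ is the main difficulty. We describe the oscillations of $(f_n,\nabla u_n)$ by a Young measure on $L^1(m)\times\mathbb R^{3\times3}$. This measure satisfies two inequalities along almost every trajectory of the limit flow.

The first concerns convex functions of moments of $f$, for which spatial diffusion has a favourable sign. The second relates oscillations of the stress to those of $\nabla u$; the use of such a relation is due to Masmoudi [Ma]. Our main new tool, Proposition 2.2, shows that these two inequalities force the measure to be a Dirac mass.

## 2. Rigidity along one trajectory

In this section $\nabla=\nabla_q$. The Cauchy–Schwarz inequality gives
$$|\tau(f)|^2\le C\langle f\rangle I(f),\qquad \langle|J(f,G)|^2/f\rangle\le C\big(|G|^2\langle f\rangle+I(f)\big).\tag{2.1}$$

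For $p\in\mathbb R^{3K}$ and $\delta>0$, let $\pi_{p,\delta}$ be the probability measure proportional to $e^{-|p-q|^2/2\delta}dm(q)$. By (M) and the Bakry–Émery and Holley–Stroock theorems [BGL, Ch. 5],
$$\operatorname{Ent}_{\pi_{p,\delta}}(f)\le\frac{c_0\delta}2\int\frac{|\nabla f|^2}f\,d\pi_{p,\delta},\tag{2.2}$$
with $c_0$ independent of $p$ and $\delta$. Since $B$ is bounded, $m$ also satisfies a logarithmic Sobolev inequality.

Let $Y=\{f\in L^1(m):f\ge0,\ \langle f\rangle\le R\}$. On $Y_\ell=\{f\in Y:I(f)\le\ell\}$ the entropy is therefore bounded. Uniform integrability and the local Rellich theorem show that $Y_\ell$ is compact in $L^1(m)$. For every bounded field $V$, the map $f\mapsto\langle V\cdot\nabla f\rangle=2\langle \sqrt f\,V\cdot\nabla\sqrt f\rangle$ is continuous on $Y_\ell$. In particular, $\tau$ is continuous on $Y_\ell$.

**Lemma 2.1.** Let $\bar G\in L^2(0,T;\mathbb R^{3\times3})$ and $f_0\in Y$ with $H(f_0)<\infty$. There is $g\in C([0,T];Y)$ with $g(0)=f_0$ and $I(g)\in L^1(0,T)$ such that
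$$\tfrac{d}{dt}\langle g\zeta\rangle=\langle J(g,\bar G)\cdot\nabla\zeta\rangle\qquad(\zeta\in C^1(\overline B)).$$
Moreover, $h=1+g$ satisfies
$$\lim_{N\to\infty}\sup_t\langle h\log(1+h/N)\rangle=0.\tag{2.3}$$

*Proof.* For data in $L^2(m)$, the Galerkin method gives a unique variational solution in $C_tL^2(m)\cap L^2_tH^1(m)$. Testing with the negative part and with $1$ shows that positivity and mass are preserved. The solution operator is therefore an order-preserving contraction in $L^1(m)$.

Let $\beta_N(s)=\int_0^s\log(1+r/N)\,dr$. Test with $\log(g+\delta)$, letting $\delta\downarrow0$, and with $\beta_N'(g)$. Young's inequality gives
$$\tfrac12\int_0^TI(g)\le H(f_0)+1+CR\int_0^T|\bar G|^2,\qquad \sup_t\langle\beta_N(g)\rangle\le\langle\beta_N(f_0)\rangle+C\int_0^T|\bar G|^2\Big\langle\frac{g^2}{N+g}\Big\rangle .$$
For general $f_0$, the solutions with data $\min(f_0,i)$ increase and converge in $C_tL^1(m)$. The equation and both bounds pass to the limit.

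The right side of the second bound tends to zero as $N\to\infty$, by dominated convergence. Since $\beta_N(s)\ge\frac s2\log(1+\frac s{2N})$, we have $h\log(1+h/N)\le4/N+4\beta_{N/4}(g)$. This proves (2.3). ∎

Call $(\Phi,\zeta)$ *admissible* if $0\le\zeta\in C^1(\overline B)$, and $\Phi\in C^2([0,T]\times[0,\infty))$ is convex in its second variable and vanishes for $t$ near $T$. Set
$$\mathcal L_{\Phi,\zeta}(t,f,G)=\partial_1\Phi(t,\langle f\zeta\rangle)+\partial_2\Phi(t,\langle f\zeta\rangle)\,\langle J(f,G)\cdot\nabla\zeta\rangle .$$

**Proposition 2.2.** Let $(\nu_t)_{0<t<T}$ be a measurable family of probability laws of $(f,G)\in Y\times\mathbb R^{3\times3}$, with expectations $\mathbb E_t$, such that $\int_0^T\mathbb E_t[|G|^2+I(f)]\,dt<\infty$. Put $\bar G(t)=\mathbb E_tG$ and $a=G-\bar G$. Let $f_0\in Y$ have finite entropy. Suppose that
$$\Phi(0,\langle f_0\zeta\rangle)+\int_0^T\mathbb E_t\mathcal L_{\Phi,\zeta}\,dt\ge0\quad\text{for all admissible }(\Phi,\zeta),\tag{A}$$
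$$\mu\,\mathbb E_t|a|^2+k\,\mathbb E_t[a:\tau(f)]\le0\quad\text{for a.e. }t.\tag{B}$$
Then $\nu_t=\delta_{(g(t),\bar G(t))}$ for a.e. $t$, with $g$ as in Lemma 2.1.

*Proof.* Write $J=J(f,G)$ and $\bar J=J(g,\bar G)$.

**Step 1: a chain-rule inequality.** Let $\Gamma:[0,\infty)^2\to[0,\infty)$ be smooth and convex, vanish on the diagonal, and satisfy $|D\Gamma|\le C$ and $|D^2\Gamma(f,g)|\le C/(1+f+g)$. We claim that for a.e. $t$,
$$\mathbb E_t\langle\Gamma(f,g)\rangle\le\int_0^t\mathbb E_s\big\langle J\cdot\nabla[\Gamma_f(f,g)]+\bar J\cdot\nabla[\Gamma_g(f,g)]\big\rangle\,ds.\tag{2.4}$$

Let $\gamma_\delta$ be the Gaussian of variance $\delta$. Extend $M$ by zero and put
$$M_\delta=\gamma_\delta*M,\qquad v_\delta(p)=\frac{\gamma_\delta*(Mv)(p)}{M_\delta(p)}=\int v\,d\pi_{p,\delta}.$$
Then $f_\delta(p)=\langle f\zeta_p\rangle$, where $\zeta_p=\gamma_\delta(p-\cdot)/M_\delta(p)$.

Apply (A) with $\zeta_p$ and $\Phi(t,c)=\alpha(t)\Gamma(c,g_\delta(t,p))$, where $0\le\alpha\in C_c^\infty([0,T))$. This is allowed after approximating $g_\delta(\cdot,p)$ in $H^1(0,T)$ by smooth nonnegative functions. Multiply by $M_\delta(p)$ and integrate in $p$. Since $M_\delta\langle J\cdot\nabla\zeta_p\rangle=-\operatorname{div}_p(M_\delta J_\delta)$, integration by parts gives
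$$-\int_0^T\!\alpha'\,\mathbb E_t\!\int M_\delta\Gamma(f_\delta,g_\delta)\le\int_0^T\!\alpha\,\mathbb E_t\!\int M_\delta\big(J_\delta\cdot\nabla[\Gamma_f(f_\delta,g_\delta)]+\bar J_\delta\cdot\nabla[\Gamma_g(f_\delta,g_\delta)]\big).\tag{2.5}$$

To let $\delta\to0$ we need a majorant. We have $\nabla f_\delta(p)=\delta^{-1}\operatorname{Cov}_{\pi_{p,\delta}}(f,q)$. By Herbst's argument, (2.2) implies that $e\cdot q$ is sub-Gaussian with variance parameter $c_0\delta$ for every unit vector $e$. The entropy inequality then gives $|\operatorname{Cov}(f,q)|^2\le2c_0\delta f_\delta\operatorname{Ent}(f)$. Using (2.2) again, and Cauchy–Schwarz for $J$, we obtain
$$\frac{|\nabla f_\delta|^2}{f_\delta}\le c_0^2\Big(\frac{|\nabla f|^2}f\Big)_\delta,\qquad\frac{|J_\delta|^2}{f_\delta}\le\Big(\frac{|J|^2}f\Big)_\delta .$$
The same bounds hold for $g$ and $\bar J$. The inner integrand on the right of (2.5) is thus bounded in absolute value by $C\gamma_\delta*(M\Upsilon)$, where
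$$\Upsilon=\frac{|J|^2+|\nabla f|^2}f+\frac{|\bar J|^2+|\nabla g|^2}g,\qquad\int_0^T\mathbb E_t\langle\Upsilon\rangle\,dt<\infty.$$

These majorants converge in $L^1(\mathbb R^{3K})$. Since $M$ is positive and locally Lipschitz, $f_\delta$, $\nabla f_\delta$ and $J_\delta$ converge a.e. in $B$ to $f$, $\nabla f$ and $J$, and likewise for $g$. Generalised dominated convergence, first in $p$ and then in $\nu_t\,dt$, lets us pass to the limit on the right. On the left we use $\Gamma\le C(f+g)$. Letting $\alpha$ approximate $1_{[0,t]}$ proves (2.4).

**Step 2: the functional.** For $N\ge1$ put
$$S=1+f+g,\quad h=1+g,\quad z=\frac{f-g}S,\quad F=Sz^2,\quad w(s)=\frac1N+\log\Big(1+\frac sN\Big).$$
The function $F=(f-g)^2/S$ is convex, with $|DF|\le C|z|$ and $|D^2F|\le C/S$. Direct computation gives
$$F_f=2z-z^2,\qquad F_g=-2z-z^2,\qquad S\nabla z=(1-z)\nabla f-(1+z)\nabla g,$$
$$(1-z)f-(1+z)g=z,\qquad fF_f+gF_g=F+z^2,\qquad fF_f=F+r,$$
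where $r=z^2+g(2z+z^2)$. Since $|z|\le1$, $1-z=(1+2g)/S$ and $1\le h\le S$,
$$z^2\le F\le S,\qquad 0\le(1-z)f\le2h,\qquad r^2\le9hF,\qquad \frac F{N+F}\le w(F)\le2S.\tag{2.6}$$

For $\ell>N$ let $w_\ell(s)=w(s)-\log(1+s/\ell)$. This function is bounded, increasing and at least $1/N$. Hence $\Gamma=\int_0^Fw_\ell$ is allowed in Step 1, and $\Gamma\ge F/N$. The integrand in (2.4) equals $w_\ell(F)p_1+w_\ell'(F)p_2$, where
$$p_1=2\nabla z\cdot\big(z\,\bar Gq+(1-z)f\,aq-S\mathsf A\nabla z\big),$$
$$p_2=\nabla F\cdot\big((F+z^2)\bar Gq+(F+r)\,aq-\mathsf A\nabla F\big).$$

From now on $w$ means $w(F)$. The inequality $1+S/N\le(1+h/\sqrt N)\big(1+S/(h\sqrt N)\big)$ gives
$$\langle wh\rangle\le\frac{\langle h\rangle}N+\big\langle h\log(1+h/\sqrt N)\big\rangle+\frac{\langle S\rangle}{\sqrt N}\le d_N.\tag{2.7}$$
By (2.3), $d_N$ can be chosen independent of $t$ and of $f\in Y$, with $d_N\to0$ as $N\to\infty$.

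By (2.6) and Young's inequality, the positive parts of $wp_1$ and $p_2/(N+F)$ are at most $C(|\bar G|^2+|a|^2)(F+wh)$, which is integrable. As $\ell\to\infty$, both $w_\ell$ and $w_\ell'$ increase. Monotone convergence, applied to the positive and negative parts separately, yields
$$\frac1N\mathbb E_t\langle F\rangle\le\int_0^t\mathbb E_sP\,ds,\qquad P=\Big\langle wp_1+\frac{p_2}{N+F}\Big\rangle .\tag{2.8}$$

**Step 3: estimate of $P$.** Let
$$D=\Big\langle wS|\nabla z|^2+\frac{|\nabla F|^2}{N+F}\Big\rangle .$$
If $D=\infty$, then $P=-\infty$ by Young's inequality, so assume $D<\infty$. The constants $c,C$ below do not depend on $N$. By (2.6), (2.7) and Cauchy–Schwarz:

- the terms containing $\mathsf A$ are at most $-cD$;
- the terms containing $\bar G$ are at most $C|\bar G|D^{1/2}\langle F\rangle^{1/2}$;
- the terms containing $(1-z)f\,aq$ and $r\,aq$ are at most $C|a|D^{1/2}d_N^{1/2}$.

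The one remaining term is
$$\Big\langle\frac F{N+F}\nabla F\cdot aq\Big\rangle=a:\big(\tau(f)-\tau(g)-\tau(Z)\big),\qquad Z=(1+2g)z+N\log\Big(1+\frac FN\Big).$$
Here we used $f-g-F=(1+2g)z$. Note that
$$|Z|\le3S|z|,\qquad|\nabla Z|\le2|z||\nabla g|+2h|\nabla z|+\frac N{N+F}|\nabla F| .$$

Take $\chi\in C_c^\infty(B;[0,1])$ and split the integral $\tau(Z)$ with $\chi$ and $1-\chi$. After an integration by parts, the first part is bounded by $C_\chi\langle|Z|\rangle\le C_\chi\langle F\rangle^{1/2}$. In the second part use Cauchy–Schwarz and $w\ge1/N$. This gives
$$|\tau(Z)|\le C_\chi(1+I(g))^{1/2}\langle F\rangle^{1/2}+CD^{1/2}\big(N\langle(1-\chi)h\rangle\big)^{1/2},$$
with $C$ independent of $\chi$. Young's inequality now yields
$$P\le a:(\tau(f)-\tau(g))+\Big(\frac\mu{4k}+Cd_N+CN\langle(1-\chi)h\rangle\Big)|a|^2+C_\chi\big(1+|\bar G|^2+I(g)\big)\langle F\rangle .$$

**Step 4: conclusion.** Choose first $N$, and then $\chi$, so that the coefficient of $|a|^2$ is at most $\mu/(2k)$ for all $t$. The second choice is possible because $\{h(t)\}$ is compact in $L^1(m)$.

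Since $g$ is deterministic, $\mathbb E_t[a:\tau(g)]=0$. Thus (B) and (2.8) give
$$\frac1N\mathbb E_t\langle F\rangle+\frac\mu{2k}\int_0^t\mathbb E_s|a|^2ds\le C_\chi\int_0^t\big(1+|\bar G|^2+I(g)\big)\mathbb E_s\langle F\rangle\,ds .$$
The function $\mathbb E_t\langle F\rangle$ is bounded. Gronwall's lemma gives $F=0$ and $a=0$ almost surely, for a.e. $t$. ∎

## 3. The moving domain

In this section $|\eta|\le L'<L$, unless stated otherwise.

### 3.1 The shell in the volume variable

By (1.1), a bound on $\mathcal K(\eta)$ controls $\eta$ in $W^{1,4}$, independently of $L'$. It also controls $\eta$ in $H^2$, with a constant depending on $L'$. Since $H\ge-1/e$, inequality (1.4) and Gronwall's lemma bound the energy and the dissipation. Displacements of bounded energy are bounded in $L^\infty_tW^{1,4}\cap W^{1,\infty}_tL^2$. They are therefore equicontinuous in $(t,y)$, independently of $L'$.

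Put $\vartheta(y,s)=\int_0^sj(y,r)\,dr$ and $\theta=\vartheta(\cdot,\eta)$. In this variable (1.1) becomes
$$\mathbb R^\sharp=j(y,0)^{-1}\nabla^2\theta+\tilde P(y,\theta,\nabla\theta),$$
and both $\tilde P$ and $\mathbb G$ are at most quadratic in $\nabla\theta$. The leading coefficient no longer depends on the unknown. A variation $b$ of $\theta$ corresponds to the variation $b/j(\eta)$ of $\eta$.

Let $\eta_n\rightharpoonup\eta$ in $H^2$. Then $\nabla\theta_n\to\nabla\theta$ in every $L^p$, $p<\infty$. So $\mathbb G$ and $\mathbb R^\sharp$ converge weakly in $L^2$, while their variations in a fixed smooth direction $b$ converge strongly in $L^2$. Consequently
$$\mathcal K(\eta)\le\liminf\mathcal K(\eta_n),\qquad\mathcal K'(\eta_n)\frac b{j(\eta_n)}\to\mathcal K'(\eta)\frac b{j(\eta)}.\tag{3.1}$$
Because of (3.1), we do not need the additional shell regularity proved in [MS].

### 3.2 Traces and test functions

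The Hanzawa map $\Psi_\eta:\Omega\to\Omega_\eta$ is $(y,s)\mapsto(y,s+\beta(s)\eta(y))$ in the tube and the identity elsewhere. Here $\beta$ is smooth, $\beta=0$ near $-L$, $\beta(0)=1$ and $0\le\beta'<1/L'$. Pulling back by $\Psi_\eta$ maps $H^1(\Omega_\eta)$ into $W^{1,p}(\Omega)$ for every $p<2$. Hence $H^1(\Omega_\eta)\subset L^4(\Omega_\eta)$, uniformly for $\eta$ bounded in $H^2$; compare [LR].

Traces are taken along normal lines. In the coordinates $(y,s)$, for $s<\eta(y)$,
$$|v(y,s)-\operatorname{tr}v(y)|\le\int_s^{\eta(y)}|\nabla v|\,dr,\qquad\Big\|\operatorname{tr}v-\frac1\delta\int_{\eta-\delta}^\eta v\,ds\Big\|_{L^2(\omega)}\le C\sqrt\delta\,\|\nabla v\|_{L^2}.\tag{3.2}$$

Fix a smooth nondecreasing function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta=1$ on $[2,\infty)$. Let $\chi_\delta=\Theta((\eta-s)/\delta)$ in the tube, extended by $1$ inside and $0$ outside. The operator $\partial_t+\partial_t\eta\,\mathbf n\cdot\nabla$ annihilates $\eta-s$. So for every motion, (3.2) gives
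$$\|(\partial_t+u\cdot\nabla)\chi_\delta\|_{L^1(Q)}\le C\int_{\{0<\eta-s<2\delta\}}(1+|\nabla\eta|)|\nabla u|\longrightarrow0\qquad(\delta\to0).\tag{3.3}$$

The same estimate has two further consequences. A function in $H^1(Q)$ with zero trace may be extended by zero without creating singular derivatives. And a solenoidal $v\in H^1(\Omega_\eta)$ with trace $\phi\mathbf n$ satisfies
$$\int_{\Omega_\eta}v\cdot\nabla p=\int_\omega j(\eta)\,\phi\operatorname{tr}p\qquad(p\in C^\infty(\mathbb R^3)).\tag{3.4}$$

We use a variant of the solenoidal extensions of [LR, MS]. Take $\kappa_0\in C_c^\infty(-L,L)$ equal to $1$ near $[-L',L']$. For $b$ of mean zero define
$$(\mathcal Xb)\circ\Lambda=j^{-1}D\Lambda\,\big(-\kappa_0'(s)\nabla_y\Delta_y^{-1}b,\ \kappa_0(s)b\big),$$
and set $\mathcal Xb=0$ off the tube. This is the Piola transform of a solenoidal field, so $\operatorname{div}\mathcal Xb=0$. It equals $b\mathbf n/j$ near $\{|s|\le L'\}$. The operator $\mathcal X$ is bounded from $H^r(\omega)$ to $H^r(\mathbb R^3)$ for every $r\ge0$.

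Let $V_n$ be the space of mean-zero trigonometric polynomials of degree at most $n$. The *elementary* test pairs are

- $(\mathcal Xb,\,b/j(\eta))$, with $b\in C_c^\infty([0,T);V_n)$ for some $n$;
- $(w,0)$, with $w\in C_c^\infty(Q^+)$ solenoidal.

Let $\mathcal H=L^2(\mathbb R^3)\times L^2(\omega)$. For fixed $\eta$, let $\mathcal V_\eta\subset\mathcal H$ consist of the pairs $(1_{\Omega_\eta}v,\phi)$ with $v\in H^1(\Omega_\eta)$ solenoidal and $\operatorname{tr}v=\phi\mathbf n$. For a motion write $U=(1_{\Omega(t)}u,\partial_t\eta)$.

**Lemma 3.1.** If (1.2) holds for all elementary pairs, it holds for all test pairs. For fixed $\eta$, the time-independent analogues of the elementary pairs span an $\mathcal H$-dense subspace of $\mathcal V_\eta$.

*Proof.* Given a test pair $(w,\phi)$, put $b=j(\eta)\phi$. Then $b\in L^\infty_tH^2\cap H^1_tL^2$, and $b$ has mean zero by (3.4). Approximate $b$ by Fourier truncation and mollification in time.

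The remainder $w_0=1_Q(w-\mathcal Xb)$ is solenoidal in $\mathbb R^3$ and belongs to $L_t^\infty H^1\cap H^1_tL^2$. Its Piola transform under $(y,s)\mapsto(y,s-\delta\kappa_0(s))$ has compact support in $Q^+$, and we mollify it.

The resulting sums of elementary pairs are bounded in the norms defining test pairs. They converge to $(w,\phi)$ on $Q$ and on the shell when $L^\infty_t$ is replaced by $L^2_t$. This suffices to pass to the limit in (1.2), since $u\otimes u\in L^1_tL^2_x$.

The second assertion follows from the same construction in $L^2$. There $1_{\Omega_\eta}(v-\mathcal Xb)$ is solenoidal by (3.4), which holds for $\mathcal Xb$ by approximation. ∎

### 3.3 Compactness of motions

Let $(u_n,\eta_n)$ be motions with uniformly bounded norms and $|\eta_n|\le L'$. Along a subsequence, $\eta_n\to\eta$ uniformly, $U_n\rightharpoonup^*U$ in $L^\infty_t\mathcal H$, and $1_{Q_n}\nabla u_n\rightharpoonup1_Q\nabla u$ in $L^2$. By (3.2), the limit is a motion.

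**Lemma 3.2.** In this situation the following hold.

(a) Suppose that, for a.e. $t$, the sequence $U_n(t)$ has no strong cluster point in $\mathcal V_{\eta(t)}$ other than $U(t)$. Then $U_n\to U$ in $L^2_t\mathcal H$.

(b) Suppose $1_{Q_n}\sigma_n\rightharpoonup1_Q\sigma$ in $L^2$. Suppose that for each $b$ and $w$ as above, and all large $n$, the motion $(u_n,\eta_n)$ satisfies (1.2) with stress $\sigma_n$ for the pairs $(\mathcal Xb,b/j(\eta_n))$ and $(w,0)$. Then $U_n\to U$ in $L^2_t\mathcal H$, and $(u,\eta)$ satisfies (1.2) with stress $\sigma$ for all test pairs.

*Proof.* (a) We argue by compactness in measure, as in [RS]. Fix $t$, and take a subsequence along which $\|\nabla u_n(t)\|_2$ is bounded. The local Rellich theorem, the uniform $L^4$ bound and (3.2) show that $U_n(t)$ is precompact in $\mathcal H$, with limits in $\mathcal V_{\eta(t)}$.

Hence, for all $\ell,\delta>0$, the indicator of $\{t:\|\nabla u_n(t)\|_2\le\ell,\ \|U_n(t)-U(t)\|>\delta\}$ tends to zero a.e. The set where $\|\nabla u_n(t)\|_2>\ell$ has measure $O(\ell^{-2})$. So $U_n\to U$ in measure, and the $L^\infty_t\mathcal H$ bound gives (a).

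(b) Let $Z_n(t)$ be $(\mathcal Xb,b/j(\eta_n(t)))$ or $(w,0)$, with $b$ and $w$ independent of time. In the second case, work on a compact time interval on which $\operatorname{supp}w\subset\Omega(t)$. By (1.2), the functions $(U_n,Z_n)_{\mathcal H}$ are bounded in $H^1$ in time. They therefore converge uniformly to their weak limit $(U,Z)_{\mathcal H}$.

Using countably many such pairs and Lemma 3.1, we obtain the hypothesis of (a). The strong convergence of $U_n$ and (3.1) then let us pass to the limit in (1.2) for elementary pairs. Lemma 3.1 completes the proof. ∎

### 3.4 Trajectories

We use two standard results.

- *Commutator lemma* [DL, Lemma II.1]. If $v\in L^1_tW^{1,1}_{\rm loc}$ is solenoidal and $\xi$ is bounded, the commutator of $v\cdot\nabla$ with spatial mollification, applied to $\xi$, tends to zero in $L^1_tL^1_{\rm loc}$.
- *Superposition principle* [AGS, Theorem 8.2.1]. A nonnegative, narrowly continuous solution of a continuity equation with finite mass and kinetic energy is the family of time marginals of a measure on integral curves.

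**Lemma 3.3.** For every motion there is a measurable map $X$ on $[0,T]\times\Omega(0)$ such that $X(t,\cdot)$ carries Lebesgue measure on $\Omega(0)$ to Lebesgue measure on $\Omega(t)$, with the following property.

Let $e_0\in L^\infty(\Omega(0))$, and let $e\in L^\infty(Q)$ and $r\in L^1(Q)$ vanish near $t=T$. If
$$\int_{\Omega(0)}e_0\varphi(0)+\int_Q\big[e(\partial_t+u\cdot\nabla)\varphi+r\varphi\big]\ge0\qquad(0\le\varphi\in C_c^\infty(Q^+)),\tag{3.5}$$
then $e_0(x_0)+\int_0^Tr(t,X(t,x_0))\,dt\ge0$ for a.e. $x_0$.

*Proof.* By (3.3), $\partial_t1_Q+\operatorname{div}(u1_Q)=0$ in $(0,T)\times\mathbb R^3$. Let $\Pi$ be a measure on integral curves $\gamma$ with marginals $1_{\Omega(t)}dx$. The restriction of $\Pi$ to any Borel set of curves has marginal densities $0\le\xi\le1_Q$. They are weakly continuous in time and solve the same continuity equation.

For two such densities, $\int\xi_1\xi_2\,dx$ is constant in time. Indeed, mollify both in $x$ and differentiate the integral of their product against $\chi_\delta$. Remove the mollification by the commutator lemma, and then remove $\chi_\delta$ by (3.3).

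Apply this to the sets $\{\gamma(t)\in E\}$ and $\{\gamma(t)\notin E\}$. The product of their densities vanishes at time $t$, hence also at time $0$. So $\Pi(\gamma(t)\in E\mid\gamma(0)=x_0)\in\{0,1\}$ for a.e. $x_0$. Taking rational $t$ and countably many $E$ shows that the conditional law is concentrated on a single curve $X(\cdot,x_0)$.

Finally, let $\xi$ be the density corresponding to $\{\gamma(0)\in E\}$. In (3.5), use $\chi_\delta$ times a spatial mollification of $\xi$, which is allowed by approximation. The same two limits give $\int_Ee_0+\int_Qr\xi\ge0$. Since $\int_Qr\xi=\int_E\int_0^Tr(t,X(t,x_0))\,dt\,dx_0$ and $E$ is arbitrary, the claim follows. ∎

## 4. Compactness of the polymer density

Let $\mathcal R_n$ be either the identity or spatial convolution with an even nonnegative mollifier of radius $1/n$.

**Proposition 4.1.** Let $(u_n,\eta_n)\to(u,\eta)$ as in §3.3, with $U_n\to U$ in $L^2_t\mathcal H$ and $\eta(0)=\eta_0$. Let $\varepsilon_n\to\varepsilon\ge0$, and let $f_n\ge0$ satisfy
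$$\langle f_n\rangle\le R,\qquad\int_{Q_n}\big(I(f_n)+\varepsilon_nI_x(f_n)\big)\le C.$$
Let $0\le f_{0,n}\le f_0$ converge to $f_0$ in $L^1(dx\,dm)$. For every compact subset of $Q^+$ and all large $n$, assume that test functions supported there satisfy

- (1.2) for $u_n$, with stress $k\mathcal R_n\tau(f_n)$;
- (1.3) for $f_n$, with velocity $v_n=\mathcal R_nu_n$, diffusion $\varepsilon_n$ and datum $f_{0,n}$.

Then, along a subsequence and locally in measure on $Q$,
$$f_n\to f\ \text{ in }L^1(m),\qquad\nabla v_n\to\nabla u,\qquad\tau(f_n)\to\tau(f).$$

*Proof.* **Step 1: the Young measure.** Put $G_n=\nabla v_n$ and $\tau_n=\tau(f_n)$. The function $|G|^2+I(f)$ has compact sublevel sets in the Polish space $Y\times\mathbb R^{3\times3}$. By the fundamental theorem on Young measures [Ba], a subsequence of $(f_n,G_n)$ generates probability measures $\nu_{t,x}$. Their expectations $\mathbb E$ satisfy
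$$\int_Q\mathbb E[|G|^2+I(f)]<\infty,\qquad\mathbb EG=\nabla u.$$

Weak limits of $L^2$-bounded continuous functions of $(t,f_n,G_n)$ are given by $\mathbb E$. This remains true for Borel functions that are continuous only on each sublevel set. To see this, truncate, extend from a sublevel set by Tietze's theorem, and estimate the error by Chebyshev's inequality. In particular, $\tau_n\rightharpoonup\bar\tau:=\mathbb E\tau(f)$ in $L^2_{\rm loc}(Q)$.

It suffices to prove that $\nu_{t,x}$ is a Dirac mass a.e. This gives convergence of $(f_n,G_n)$ in measure. Convergence of $\tau_n$ then follows from the uniform continuity of $\tau$ on each $Y_\ell$.

**Step 2: inequality (B).** Fix a cylinder $C_0=(t_1,t_2)\times B_0\Subset Q$, with $B_0$ a ball. For a tensor $\sigma$ on $(t_1,t_2)\times\mathbb R^3$, let $w$ solve the whole-space Stokes problem
$$\partial_tw-\mu\Delta w+\nabla p=\operatorname{div}\sigma,\qquad\operatorname{div}w=0,\qquad w(t_1)=0,$$
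and put $\mathcal S\sigma=\nabla w$. By parabolic maximal regularity, $\mathcal S$ is bounded on $L^p$ for $1<p<\infty$. Testing with $w$ gives $\mu\|\mathcal S\sigma\|_2^2+(\sigma,\mathcal S\sigma)\le0$. Since $\mathcal R_n$ is a self-adjoint contraction, expanding the square shows that
$$\mathcal M_n=\mathrm{Id}+2\mu\,\mathcal R_n\mathcal S\mathcal R_n$$
is a contraction on $L^2$. It is also uniformly bounded on $L^{3/2}$.

Define
$$s_n=k1_{C_0}(\tau_n-\bar\tau),\qquad\sigma_n=1_{C_0}\big[k(\mathcal R_n\tau_n-\bar\tau)+u\otimes u-u_n\otimes u_n\big].$$
The $u_n$ are bounded in $L^{10/3}(C_0)$, so $u_n\otimes u_n\to u\otimes u$ in $L^{3/2}(C_0)$. The error made by commuting $\mathcal R_n$ with $1_{C_0}$ is bounded in $L^2$ and supported in a shrinking layer. Thus $\sigma_n-\mathcal R_ns_n\to0$ in $L^{3/2}$.

Let $w_n$ be the Stokes solution for $\sigma_n$. Since $\sigma_n\rightharpoonup0$, the Aubin–Lions lemma gives $w_n\to0$ in $L^{3/2}(C_0)$. The limit $u$ solves the interior momentum equation with stress $k\bar\tau$. Hence $d_n=u_n-u-w_n$ is solenoidal, and its curl solves the heat equation in $C_0$.

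Since $d_n\to0$ in $L^{3/2}(C_0)$, we get $\operatorname{curl}d_n\to0$ in $C^\infty_{\rm loc}(C_0)$. The identity $-\Delta d_n=\operatorname{curl}\operatorname{curl}d_n$ then gives $\nabla d_n\to0$ in $L^{3/2}_{\rm loc}(C_0)$. Therefore
$$2\mu(G_n-\nabla u)+s_n-\mathcal M_ns_n\to0\quad\text{in measure on }C_0.\tag{4.1}$$

Let $T_\ell$ be the projection onto the ball of radius $\ell$ in $\mathbb R^{3\times3}$. The $L^2$ bound on $s_n$ gives $\|s_n-T_\ell s_n\|_{3/2}\le C\ell^{-1/3}$. Put $a=G-\nabla u$. For each $i>0$ the function $\min(|\cdot|^2,i)$ is bounded and Lipschitz, so (4.1) yields
$$\begin{aligned}\int_{C_0}\mathbb E\min\big(|2\mu a+k(\tau-\bar\tau)|^2,i\big)&=\lim_n\int_{C_0}\min(|\mathcal M_ns_n|^2,i)\\&\le\limsup_n\|T_\ell s_n\|_2^2+C_i\ell^{-1/3}\\&\le k^2\int_{C_0}\mathbb E|\tau-\bar\tau|^2+C_i\ell^{-1/3}.\end{aligned}$$
Let $\ell\to\infty$, then $i\to\infty$, and expand the square. Since $C_0$ is arbitrary and $\mathbb Ea=0$,
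$$\mu\mathbb E|a|^2+k\mathbb E[a:\tau(f)]\le0\quad\text{a.e. in }Q.\tag{4.2}$$

**Step 3: the case $\varepsilon>0$.** For $\zeta\in C^1(\overline B)$, the bounded moments $c_n=\langle f_n\zeta\rangle$ satisfy locally
$$\partial_tc_n+v_n\cdot\nabla c_n-\varepsilon_n\Delta c_n=\langle J(f_n,G_n)\cdot\nabla_q\zeta\rangle,\qquad c_n(0)=\langle f_{0,n}\zeta\rangle.\tag{4.3}$$
By (2.1), the right side is bounded in $L^2$.

If $\varepsilon>0$, then $\nabla c_n$ is also bounded in $L^2$, and $c_n$ is locally compact by the Aubin–Lions lemma. Using countably many $\zeta$, we see that the $f$-marginal of $\nu_{t,x}$ is a Dirac mass. Then (4.2) gives $a=0$.

**Step 4: the case $\varepsilon=0$.** Let $(\Phi,\zeta)$ be admissible. Mollify (4.3) in $x$, apply the chain rule for $\Phi$, and discard the term containing $\varepsilon_n\partial_2^2\Phi\ge0$. The commutator lemma then gives, for $0\le\varphi\in C_c^\infty(Q^+)$ and large $n$,
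$$\int\Phi(0,c_n(0))\varphi(0)+\int_Q\Big[\Phi(t,c_n)(\partial_t+v_n\cdot\nabla+\varepsilon_n\Delta)\varphi+\mathcal L_{\Phi,\zeta}(t,f_n,G_n)\varphi\Big]\ge0.$$
Let $n\to\infty$. Since $v_n\to u$ strongly, we obtain (3.5) with
$$e_0=\Phi(0,\langle f_0\zeta\rangle),\qquad e=\mathbb E\Phi(t,\langle f\zeta\rangle),\qquad r=\mathbb E\mathcal L_{\Phi,\zeta}.$$

Consider $\nu_t=\nu_{t,X(t,x_0)}$, with $X$ from Lemma 3.3. Because $X$ preserves measure, for a.e. $x_0$ this family satisfies (B) and the integrability hypothesis of Proposition 2.2. Also $H(f_0(x_0))<\infty$ for a.e. $x_0$.

Choose a countable set of admissible pairs that is dense among all admissible pairs in $C^1_{\rm loc}\times C^1(\overline B)$. For a.e. $x_0$, Lemma 3.3 gives (A) for all of them. By (2.1) and continuity, (A) then holds for every admissible pair.

Proposition 2.2 shows that $\nu_{t,X(t,x_0)}$ is a Dirac mass for a.e. $(t,x_0)$. Hence $\nu_{t,x}$ is a Dirac mass a.e. in $Q$. ∎

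## 5. Proof of Theorem 2

Inequality (1.4) gives uniform bounds on the motions and on $\int_{Q_n}(I(f_n)+\varepsilon_nI_x(f_n))$. By (2.1), $\tau(f_n)$ is bounded in $L^2$. Along a subsequence, Lemma 3.2(b) gives $U_n\to U$, and (1.2) holds in the limit with the weak limit of $k\tau(f_n)$ as stress.

Proposition 4.1, with $\mathcal R_n=\mathrm{Id}$, identifies this stress as $k\tau(f)$. Since $|Q_n\triangle Q|\to0$, convergence in measure and the uniform bounds give all the stated strong convergences.

In particular, $\sqrt{f_n}\to\sqrt f$ in $L^2(dt\,dx\,dm)$, while $\nabla_q\sqrt{f_n}$ and $\sqrt{\varepsilon_n}\nabla_x\sqrt{f_n}$ are bounded there. Hence, weakly in $L^1(dt\,dx\,dm)$,
$$f_nu_n\rightharpoonup fu,\qquad f_n\nabla u_n\rightharpoonup f\nabla u,\qquad\nabla_qf_n\rightharpoonup\nabla_qf,\qquad\varepsilon_n\nabla_xf_n\rightharpoonup0.$$
This proves (1.3).

Along a further subsequence, $U_n(t)$ and $f_n(t)$ converge for a.e. $t$. Inequality (1.4) follows from (3.1), Fatou's lemma for $H$, and weak lower semicontinuity of the dissipation. ∎

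## 6. Proofs of Theorems 1 and 3

Choose $\|\eta_0\|_\infty<L_n\uparrow L$. Construct the extension $\mathcal X_n$ and the Hanzawa map with some $L'\in(L_n,L)$. Let $\theta_{0,n}$ be the $n$th Fourier truncation of $\vartheta(\cdot,\eta_0)$. For large $n$ it defines a displacement $\eta_{0,n}$ with $\|\eta_{0,n}\|_\infty<L_n$, and $\eta_{0,n}\to\eta_0$ in $H^2$.

Put $f_{0,n}=\min(f_0,n)$. Let $\mathcal R_n$ be the mollifier, and let $\mathcal O$ be a ball containing the $2$-neighbourhood of $\Omega\cup S_L$.

**Step 1: a regularised polymer equation.** Fix $n$. Given a motion, extend $u$ by $\mathcal X_n\partial_t\theta$ outside $\Omega(t)$. By (3.4), the extension $\tilde u$ is solenoidal in $\mathbb R^3$. Put
$$v=\mathcal R_n\tilde u,\qquad G=\mathcal R_n(1_{\Omega(t)}\nabla u),\qquad\kappa=\tfrac1n+\varepsilon\mathcal R_n1_{\Omega(t)}.$$
On the fixed domain $\mathcal O\times B$, with measure $dx\,dm$, consider the linear parabolic problem
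$$\frac d{dt}\int_{\mathcal O}\langle f\varphi\rangle=\int_{\mathcal O}\big\langle(fv-\kappa\nabla_xf)\cdot\nabla_x\varphi+J(f,G)\cdot\nabla_q\varphi\big\rangle\quad(\varphi\in H^1),\qquad f(0)=f_{0,n}.\tag{6.1}$$
It has a unique solution in $C_tL^2\cap L^2_tH^1$. By the $L^2$ energy estimate, the solution depends continuously on $(v,G)\in L^2_tL^\infty_x$ and $\kappa\in L^\infty$, and is bounded on bounded sets of these coefficients.

Testing with the negative part gives $f\ge0$. Since $v$ is solenoidal and compactly supported in $\mathcal O$, testing with $(\langle f\rangle-R)_+$ gives $\langle f\rangle\le R$. Set $\sigma=k\mathcal R_n\tau(f)$. Testing with $\log(f+\delta)$ and letting $\delta\downarrow0$ gives
$$k\frac d{dt}\int_{\mathcal O}H(f)+k\int_{\mathcal O}\big(I(f)+\kappa I_x(f)\big)=k\int_{\mathcal O}G:\tau(f)=\int_{\Omega(t)}\sigma:\nabla u.\tag{6.2}$$

**Step 2: Galerkin approximation.** Let $(b_i)$ be a basis of $V_n$. Let $(w_i)$ be linearly independent solenoidal fields in $C_c^\infty(\Omega)$ whose span is dense in the solenoidal subspace of $H^1_0(\Omega)$. Write $\mathcal P_\eta w=(D\Psi_\eta w/\det D\Psi_\eta)\circ\Psi_\eta^{-1}$ for the Piola transform.

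Fix $l$. For $\theta\in\theta_{0,n}+V_n$, let $Z_i(\theta)$ enumerate the pairs $(\mathcal X_nb_i,b_i/j(\eta))$ together with $(\mathcal P_\eta w_1,0),\dots,(\mathcal P_\eta w_l,0)$. They are linearly independent in $\mathcal V_\eta$ and depend smoothly on $\theta$. We seek a motion with
$$U=\sum_i\alpha_i(t)Z_i(\theta),\qquad\frac d{dt}(U,Z_i)_{\mathcal H}=\mathcal F_\sigma(Z_i),\tag{6.3}$$
where $\sigma$ comes from Step 1. Initially $\theta=\theta_{0,n}$, and $U(0)$ is the orthogonal projection of $(u_0,\eta_1)$ onto the span of the $Z_i$.

The Gram matrix expresses $\alpha$, and hence $\partial_t\theta$, through $\theta$ and the numbers $c_i=(U,Z_i)_{\mathcal H}$. So (6.3) is a finite-dimensional first-order system for $(\theta,c)$, with memory entering through $\sigma$. Its right side is continuous from $C_t$ to $L^2_t$ and bounded on bounded sets on which $|\eta|\le L'$. Schauder's theorem gives a local solution.

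Multiply (6.3) by $\alpha_i$, sum, and use Reynolds' transport theorem. Adding (6.2) gives
$$\frac d{dt}\Big(\tfrac12\|U\|_{\mathcal H}^2+\mathcal K(\eta)+k\!\int_{\mathcal O}\!H(f)\Big)+\mu\!\int_{\Omega(t)}\!|\nabla u|^2+k\!\int_{\mathcal O}\!\big(I(f)+\kappa I_x(f)\big)=\int_{\Omega(t)}\!\mathbf f_e\cdot u+\int_\omega g_e\partial_t\eta.\tag{6.4}$$
The initial energy is at most $\mathcal E_0+o(1)$ as $n\to\infty$, uniformly in $l$. These bounds and the linear estimate for (6.1) let us continue the solution until $\|\eta\|_\infty=L_n$.

**Step 3: the limit $l\to\infty$.** Keep each displacement $\eta^l$ constant after it reaches $L_n$. By equicontinuity, a subsequence converges locally uniformly on $[0,\infty)\times\omega$ to some $\eta_n$. Let $T_n\in(0,\infty]$ be the first time at which $\|\eta_n(t)\|_\infty=L_n$. For $T<T_n$, the Galerkin solutions exist on $[0,T]$ when $l$ is large.

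Since $V_n$ is finite-dimensional, $\eta^l$ converges with all its spatial derivatives. By (6.3), the functions $(U^l,Z_i(\theta^l))_{\mathcal H}$ are bounded in $H^1(0,T)$, so they converge uniformly along a subsequence. Every cluster point of $U^l(t)$ in $\mathcal V_{\eta_n(t)}$ lies in the subspace $\{j(\eta_n(t))\phi\in V_n\}$, as does the weak limit. By the proof of Lemma 3.1, the $Z_i$ span a dense subset of that subspace. Lemma 3.2(a) therefore gives $U^l\to U_n$ in $L^2_t\mathcal H$.

It follows that $v^l$ and $\kappa^l$ converge in the norms of Step 1. So does $G^l$, because integration by parts expresses it through integrals of $u^l$ and $\partial_t\eta^l$ against convergent smooth kernels. Hence $f^l$ and $\sigma^l$ converge.

The limit $(u_n,\eta_n,f_n)$ satisfies (6.1), the second equation of (6.3) for every $i$, and the integrated form of (6.4) as an inequality.

Every smooth solenoidal field compactly supported in $Q_n^+$ can be pulled back by $\mathcal P_{\eta_n}^{-1}$ and approximated in $H^1_tH^1_0(\Omega)$ by finite sums $\sum_i\alpha_i(t)w_i$. So (1.2) holds for such fields, with stress $\sigma_n=k\mathcal R_n\tau(f_n)$. It also holds for $(\mathcal X_nb,b/j(\eta_n))$ when $b$ takes values in $V_n$.

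**Step 4: the limit $n\to\infty$.** Keep $\eta_n$ constant after $T_n$. The equicontinuity in §3.1 does not depend on $L'$, so a subsequence converges locally uniformly to some $\eta$. Let $T_*\in(0,\infty]$ be the first time at which $\|\eta(t)\|_\infty=L$. This gives the last assertion of Theorem 1.

Fix $T<T_*$. For large $n$ we have $T<T_n$ and $|\eta_n|\le L'$ on $[0,T]$, for some $L'<L$. Let $\mathcal X$ be the extension for this $L'$. On $Q_n$, the fields $\mathcal Xb$ and $\mathcal X_nb$ differ by an interior test field. Also $\sigma_n$ is bounded in $L^2$ by (2.1) and (6.4). Hence Lemma 3.2(b) applies.

On each compact subset of $Q^+$ and for large $n$, we have $v_n=\mathcal R_nu_n$, $G_n=\nabla v_n$ and $\kappa_n=\varepsilon+1/n$. So Proposition 4.1 applies as well. We obtain $f_n\to f$ on $Q$, and (1.2) with $\sigma=k\tau(f)$.

**Step 5: no polymer leaves the fluid.** For small $\delta$, let $\xi=\Theta\big((\vartheta(y,s)-\theta(t,y))/\delta\big)$ in the tube, extended by $0$ inside and $1$ outside. It vanishes near $\overline Q$ and satisfies
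$$\partial_t\xi+\frac{\partial_t\theta}j\,\mathbf n\cdot\nabla\xi=0.$$
On the support of $\nabla\xi$ we have $\kappa_n=1/n$ for large $n$, and $v_n\to\partial_t\theta\,\mathbf n/j$ in $L^2$. Moreover $\|n^{-1}\nabla\langle f_n\rangle\|_2^2\le C/n$ by (6.4). Testing (6.1) with $\xi$ therefore gives
$$\int_{\mathcal O}\langle f_n(t)\rangle\xi(t)=\int_0^t\!\!\int_{\mathcal O}\Big[\langle f_n\rangle(\partial_t+v_n\cdot\nabla)\xi-\tfrac1n\nabla\langle f_n\rangle\cdot\nabla\xi\Big]\longrightarrow0 .$$
Since $\delta$ is arbitrary and $\langle f_n\rangle\le R$, we conclude that $f_n\to1_Qf$ in $L^p((0,T)\times\mathcal O;L^1(m))$ for all $p<\infty$.

To prove (1.3), we may assume that $\varphi$ is supported in $\Omega_{L''}$ for some constant $L''\in(L',L)$. There $v_n$ is bounded in $L^2$, and it converges to $u$ on $Q$. Also $G_n\rightharpoonup1_Q\nabla u$ in $L^2$. As in Section 5, each flux in (6.1) is the product of a strongly and a weakly convergent factor. In particular,
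$$\kappa_n\nabla_xf_n=2\sqrt{\kappa_nf_n}\;\sqrt{\kappa_n}\nabla_x\sqrt{f_n}\rightharpoonup\varepsilon1_Q\nabla_xf .$$
This gives (1.3). Inequality (1.4) follows from (6.4) by lower semicontinuity, using $H(0)=0$. A diagonal argument over $T\uparrow T_*$ completes the proof of Theorem 1. ∎

**Proof of Theorem 3.** Take $\omega=\partial\Omega$, $\eta\equiv0$ and $V_n=\{0\}$, and admit only test pairs with $\phi=0$. The torus structure was used only for the shell energy, for $V_n$ and for $\mathcal X$, and these are now absent. All the remaining arguments apply unchanged, and no stopping time occurs. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[Ba] E. J. Balder, A general approach to lower semicontinuity and lower closure in optimal control theory, *SIAM J. Control Optim.* 22 (1984).

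[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[BM] D. Breit, P. R. Mensah, An incompressible polymer fluid interacting with a Koiter shell, *J. Nonlinear Sci.* 31 (2021); arXiv:2009.14160.

[BM2] D. Breit, P. R. Mensah, Existence of a local strong solution to the beam-polymeric fluid interaction system, arXiv:2308.04809.

[BS] J. W. Barrett, E. Süli, Existence and equilibration of global weak solutions to kinetic models for dilute polymers I, *Math. Models Methods Appl. Sci.* 21 (2011), 1211–1289.

[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

[DS] T. Dębiec, E. Süli, On a class of generalised solutions to the kinetic Hookean dumbbell model for incompressible dilute polymeric fluids: existence and macroscopic closure, arXiv:2306.16901.

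[LR] D. Lengeler, M. Růžička, Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell, *Arch. Ration. Mech. Anal.* 211 (2014), 205–255.

[Ma] N. Masmoudi, Global existence of weak solutions to the FENE dumbbell model of polymeric flows, *Invent. Math.* 191 (2013), 427–500.

[Me1] P. R. Mensah, Weak and strong solutions for polymeric fluid-structure interaction of Oldroyd-B type, arXiv:2311.09034.

[Me2] P. R. Mensah, Equilibration and convected limit in 2D-1D corotational Oldroyd's fluid-structure interaction, arXiv:2505.15452.

[MS] B. Muha, S. Schwarzacher, Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions, *Ann. Inst. H. Poincaré C* 39 (2022), 1369–1412.

[P] S. Peng, Projection-lift equivalence and dissipation-tight compactness for continuum-state FENE–Markov fluids, arXiv:2607.16993.

[RS] R. Rossi, G. Savaré, Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 2 (2003).
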